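\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
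\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\bs}{\backslash}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{Cuspidal components of automorphic forms for discrete series representations with arbitrary Harish-Chandra parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a connected semisimple group over $\Q$ and $\cD$ any discrete series representation of $G(\R)$.
For each cuspidal support, we identify the space of automorphic forms generating $\cD$ with a subspace of one induced representation, cut out by residue conditions in corank one.
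For the large discrete series of $\Sp_4(\R)$, this removes the convergence conditions from a theorem of Horinaga and Narita and shows that exactly three exceptional families occur.
\end{abstract}

\section{Introduction}

The constant terms of an elliptic modular form of even weight $k\geq4$ can be prescribed freely.
In weight two they satisfy one linear relation, because Hecke's Eisenstein series of weight two is not holomorphic.
Both facts concern the automorphic forms on $\SL_2$ that generate a given discrete series representation.
The purpose of this paper is to find all relations of this kind, for every discrete series representation of every semisimple group.

Let $G$ be a connected semisimple group over $\Q$ and $\cD$ a discrete series representation of $G(\R)$.
Write $\cL_\cD$ for the sum of all $(\g,K)$-modules of automorphic forms on $G(\A)$ that are isomorphic to $\cD$.
The decomposition by cuspidal supports gives
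\[
\cL_\cD=\bigoplus_{(M,\pi)}\cL_{\cD,(M,\pi)}.
\]
Here $M$ is a Levi subgroup and $\pi$ is a cuspidal representation of $M(\A)$, not necessarily unitary.

Horinaga and Narita \cite{HN} studied this space when $G=\Sp_4$ and $\cD$ is large.
They listed the data $(M,\pi)$ that can occur (see also Remark \ref{rem:signs}).
When the Eisenstein series attached to $\pi$ converges absolutely, they showed that the constant term gives an isomorphism
\begin{equation}\label{eq:free}
\cL_{\cD,(M,\pi)}\cong \Ind_{P(\A_\fin)}^{G(\A_\fin)}(\pi_\fin)\otimes\cD .
\end{equation}
The remaining parameters are left open in \cite[Remark 6.15]{HN}.

We state our result first in their setting.
Let $P_S$, $P_J$ and $P_0$ be the Siegel, Jacobi and minimal parabolic subgroups of $\Sp_4$.
The letters $\mu,\mu_1,\mu_2$ stand for characters of $\Q^\times\R_+^\times\bs\A^\times$.
The letter $\xi$ stands for a cuspidal representation of $\SL_2(\A)$, or for one of $\GL_2(\A)$ whose central character $\omega_\xi$ is trivial on $\R_+^\times$.
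We write $\cD_k$ for the discrete series representation of $\GL_2(\R)/\R_+^\times$ of weight $k$, and $\cD_k^\pm$ for the holomorphic and anti-holomorphic ones of $\SL_2(\R)$.

\begin{thm}\label{thm:sp4}
Let $a>b>0$ be any integers, and let $\cD$ be the large discrete series representation of $\Sp_4(\R)$ with Harish-Chandra parameter $(a,-b)$.
For $M\neq G$, the space $\cL_{\cD,(M,\pi)}$ vanishes unless $(M,\pi)$ is equivalent to a datum in the following table.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|l|l|l}
&P&\pi&\text{archimedean condition}&\text{exceptional case}\\ \hline
1&P_S&\xi\,|\det|^{(a+b)/2}&\xi_\infty=\cD_{a-b+1}&\text{none}\\
2&P_S&\xi\,|\det|^{(a-b)/2}&\xi_\infty=\cD_{a+b+1}&a=b+1,\ \omega_\xi=1,\ L(\tfrac12,\xi)\neq0\\
3&P_J&\mu|\cdot|^{a}\boxtimes\xi&\mu_\infty=\sgn^a,\ \xi_\infty=\cD^+_{b+1}&\text{none}\\
4&P_J&\mu|\cdot|^{b}\boxtimes\xi&\mu_\infty=\sgn^b,\ \xi_\infty=\cD^+_{a+1}&b=1,\ L(1,\mu\times\xi)=\infty\\
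5&P_0&\mu_1|\cdot|^{a}\boxtimes\mu_2|\cdot|^{b}&(\mu_1\mu_2)_\infty=\sgn^{a+b+1}&a=b+1,\ \mu_1=\mu_2,\ \mu_{1,\infty}=\sgn^a
\end{array}
\]
\begin{enumerate}
\item Outside the exceptional cases, the constant term along $P$ gives the isomorphism \eqref{eq:free}.
\item In the exceptional cases it gives $\cL_{\cD,(M,\pi)}\cong(\ker r)\otimes\cD$.
In rows $2$ and $4$, $r$ is the map of $\Ind_P^G(\pi_\fin)$ onto the tensor product of the local Langlands quotients.
In row $5$, it is the map onto $\Ind_{P_S}^G\bigl(\mu_1(\det)|\det|^{a-1/2}\bigr)_\fin$.
\end{enumerate}
The same holds for the parameter $(b,-a)$, with $\cD_k^-$ in place of $\cD_k^+$.
\end{thm}

The $L$-function in row 4 has degree three.
It has a pole at $1$ exactly when $\mu$ is quadratic and $\xi$ has complex multiplication by the corresponding field.

Theorem \ref{thm:sp4} is a special case of our main theorem, whose precise form is Theorem \ref{thm:main}.
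In the following summary, roots are absolute roots, and simple roots are taken with respect to the infinitesimal character $\Lambda$.

\begin{thm}\label{thm:intro}
Let $G$ and $\cD$ be arbitrary, and let $(M,\pi)$ be a cuspidal datum with the infinitesimal character of $\cD$.
Let $L$ be the smallest Levi subgroup that contains $M$ and every compact simple root which is positive on the central exponent of $\pi$.
Let $\Pi_L$ be the part of the discrete spectrum of $L$ with cuspidal support $(M,\pi)$, and let $Q$ be a parabolic subgroup with Levi subgroup $L$ for which the central exponent of $\Pi_L$ is dominant.
\begin{enumerate}
\item The constant term along $Q$ embeds $\cL_{\cD,(M,\pi)}$ into the $\cD$-isotypic part of $\Ind_{Q(\A)}^{G(\A)}\Pi_L$.
\item The image is cut out by at most one residue condition \eqref{eq:condition} for each root $\beta$ that lies in $\fa_L^*$ and satisfies $\la\Lambda,\beta^\vee\ra=1$.
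Every such root is simple and non-compact.
\end{enumerate}
\end{thm}

For holomorphic discrete series, Eisenstein series of small weight were studied by Shimura \cite{Shi} and Weissauer \cite{Wei}, and structure theorems by cuspidal support are due to Horinaga \cite{Hor1,Hor2}.
The space of all automorphic forms carries Franke's filtration \cite{Fra}, which was made explicit for $\Sp_4$ by Grbac and Grobner \cite{GG} and by Grbac \cite{Grb}.
Its graded pieces give an upper bound for $\cL_\cD$.
To decide which copies of $\cD$ in them lift to automorphic forms, one has to control the extensions, and this is our task.

Proposition \ref{prop:filtration} below refines Franke's filtration for regular integral infinitesimal character, and its proof follows his use of leading constant terms.
Most extensions are then excluded by Vogan's wall-crossing method \cite{Vog}.
The ones that remain come from a configuration of real corank one.
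Mundy \cite{Mun} has recently analyzed that configuration for maximal parabolic subgroups, with a view to Eisenstein cohomology; the corank one step of Lemma \ref{lem:AB} is proved there by a different method.

\section{Notation}

\subsection{Basic notation}

Fix a minimal Levi subgroup of $G$ and a maximal compact subgroup $K_\fin K$ of $G(\A)$ in good position with respect to it.
Let $\theta$ be the Cartan involution attached to $K$.
Unless they are called real, Levi and parabolic subgroups are defined over $\Q$ and contain the minimal Levi subgroup.
For a Levi subgroup $L$, let $A_L^\infty$ be the identity component of the real points of its split component, $\fa_L$ the Lie algebra of $A_L^\infty$, and $\cP(L)$ the set of parabolic subgroups with Levi subgroup $L$.
The unipotent radical of $Q$ is $N_Q$, and the opposite of $Q$ is $\overline Q$.

Induction is normalized.
A family of induced representations is realized on a fixed space by restriction to the maximal compact subgroup.
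A \emph{module} of $L(\R)$ means an $(\fl,K\cap L(\R))$-module which is a union of submodules of finite length.
The functors $\Hom$ and $\Ext^1$ refer to $(\g,K)$-modules.

\subsection{Cuspidal data and roots}

We fix $\cD$ and a cuspidal datum $(M,\pi)$.
We assume that $\pi_\infty$ induces the infinitesimal character of $\cD$, since otherwise $\cL_{\cD,(M,\pi)}=0$.
This character is regular and integral.
From now on, $L$ and $L'$ denote Levi subgroups containing $M$.

The Langlands parameter of $\pi_\infty$ consists of a $\theta$-stable Cartan subalgebra $\fh$ of the Lie algebra of $M(\R)$, with split part $\fa_1$, and an irreducible representation $\delta$ of the centralizer $M_1$ of $\fa_1$ that is square-integrable modulo the center.
Let $\Lambda\in\fh_\C^*$ represent the infinitesimal character of $\delta$.
Let $\Delta$ and $\Delta_L$ be the sets of roots of $\fh_\C$ in $G$ and $L$.
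Put $\Delta^+=\{\gamma\in\Delta\mid\la\Lambda,\gamma\ra>0\}$.
A \emph{simple root} always means a simple root of $\Delta^+$, unless a parabolic subgroup is specified.
Since $\Lambda$ is regular and integral, every root $\gamma$ with $\la\Lambda,\gamma^\vee\ra=1$ is simple.

The simple roots for any two representatives $(\fh,\Lambda)$ of a regular infinitesimal character are canonically identified.
We call a simple root \emph{compact} or \emph{non-compact} according to its type for the Harish-Chandra parameter of $\cD$.

By the Killing form we regard $\fa_L\subset\fa_M\subset\fa_1$, and their duals, as subspaces of the real span of $\Delta$.
Let $\nu_L$, $\nu=\nu_M$ and $\nu_1$ be the orthogonal projections of $\Lambda$ on them.
Thus $A_M^\infty$ acts on $\pi$ by $e^\nu$, and $2\nu_1=\Lambda-\theta\Lambda$.
A parabolic subgroup $Q$ with Levi subgroup $L$ is \emph{dominant} if $\la\nu_L,\gamma\ra\geq0$ for all roots $\gamma$ in $N_Q$.
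The same term is used for $M_1$ and $\nu_1$.

A root $\gamma$ is an \emph{inversion} if $\gamma$ and $-\theta\gamma$ are both positive.
In that case $\la\gamma,\nu_1\ra>0$.
Put
\[
\Sigma=\{\alpha\text{ simple}\mid\la\alpha,\nu\ra>0\}.
\]
For $T\subset\Delta$, let $M[T]$ be the centralizer of $\fa_M\cap T^\perp$.
It is the smallest Levi subgroup containing $M$ whose root system contains $T$.

\section{Representations of real groups}

In this section and the next, groups are identified with their real points.

\subsection{Translation functors}

For a simple root $\alpha$ with fundamental weight $\varpi_\alpha$, put $\eta_\alpha=\la\Lambda,\alpha^\vee\ra\varpi_\alpha$.
The weight $\Lambda-\eta_\alpha$ is dominant, and its stabilizer in the Weyl group is $\{1,w_\alpha\}$.
Let $\psi_\alpha$ be the translation functor from generalized infinitesimal character $\Lambda$ to $\Lambda-\eta_\alpha$, for $G$ or a real Levi subgroup, and let $\phi_\alpha$ be the translation back.
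They are exact and adjoint to each other on both sides \cite[Chapter 7]{Vog}.
To define them we pull back to the simply connected cover of $G$.
This is harmless: induced modules pull back to induced modules, and an extension that splits after pull-back splits by averaging over $K$.

For a module $V$ with generalized infinitesimal character $\Lambda$, set
\[
\tau(V)=\{\alpha\text{ simple}\mid\psi_\alpha V=0\}.
\]
A root lies in $\tau(V)$ if and only if it lies in $\tau(V')$ for every irreducible subquotient $V'$ of $V$.
The next lemma holds for any representative $(\fh,\Lambda)$ of the infinitesimal character.

\begin{lem}\label{lem:tau}
Let $H'\subset H$ be real Levi subgroups whose Lie algebras contain $\fh$, and let $Q=H'N_Q$ be a real parabolic subgroup of $H$.
Let $V$ be a module of $H'$ with generalized infinitesimal character $\Lambda$, and let $\alpha$ be a simple root.
\begin{enumerate}
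\item If $\alpha\in\tau(V)$, then $\alpha\in\tau(\Ind_Q^HV)$.
\item If $\alpha$ is a root in $N_Q$, then $\alpha\notin\tau(Z)$ for every non-zero submodule $Z$ of $\Ind_Q^HV$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\eta=\eta_\alpha$, and let $F$ be the finite-dimensional module of $H$ with highest weight $\eta$.
Every weight $\eta'$ of $F$ satisfies $|\eta'|\leq|\eta|$.
It follows that $\Lambda-\eta'$ is conjugate to $\Lambda-\eta$ only if $\eta'=\eta$, and that $\Lambda-\eta+\eta'$ is conjugate to $\Lambda$ only if $\eta'\in\{\eta,w_\alpha\eta\}$.
Filter $F$ and $F^*$ by $Q$-submodules, according to the eigenvalues of an element in the chamber of $Q$.
The identity $(\Ind V)\otimes F^*=\Ind(V\otimes F^*)$ then gives $\psi_\alpha\Ind V=\Ind\psi_\alpha V$, which proves (1).

In case (2), $\Lambda-\eta$ is regular for $H'$, so that $V'=\psi_\alpha V$ satisfies $\phi_\alpha V'\cong V$.
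The module $\phi_\alpha\Ind V'$ has a filtration with two steps, coming from the weights $\eta$ and $w_\alpha\eta$.
Since $\eta-w_\alpha\eta$ is a positive multiple of a root in $N_Q$, the step coming from $\eta$ is a submodule.
It is $\Ind V$.
Therefore $\Hom(\psi_\alpha Z,\Ind V')=\Hom(Z,\phi_\alpha\Ind V')\neq0$.
\end{proof}

\subsection{Langlands quotients}

Let $P_1$ be a dominant real parabolic subgroup of $L$ with Levi subgroup $M_1$.
As $\Lambda$ is regular, the standard module $\Ind_{P_1}^L\delta$ has a unique irreducible quotient $\sigma_L$.
It occurs with multiplicity one, and it is the unique irreducible submodule of $\Ind_{\overline P_1}^L\delta$.
We call $L$ \emph{unitary} if $\sigma_L\otimes e^{-\nu_L}$ is unitarizable.
For example, $\sigma_M=\pi_\infty$, so $M$ is unitary.
We use three known results.

\begin{description}
\item[(R1)] Let $H\supset M_1$ be a real Levi subgroup whose root system contains no inversion.
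Then every representation of $H$ parabolically induced from $\delta$ is irreducible (\cite[Theorem 1.1]{SV}, \cite[\S8.6]{Vog}).

\item[(R2)] Let $L$ be unitary.
By Salamanca-Riba \cite{SR}, the restriction of $\sigma_L$ to the identity component of the derived group is a sum of modules $A_{\mathfrak q}(\lambda)$ in the good range.
Their Langlands parameters are given by \cite[Theorem 6.16]{VZ}.
Let $J_L\subset\Delta_L\cap\Delta^+$ be the basis of the root system of the Levi factor of $\mathfrak q$, and let $\Delta^+(J_L)$ be the set of positive roots that it spans.
Then:
\begin{enumerate}
\item[(a)] $\la\Lambda,\alpha^\vee\ra=1$ for $\alpha\in J_L$, so $J_L$ consists of simple roots;
\item[(b)] the inversions in $\Delta_L$ are the non-imaginary roots in $\Delta^+(J_L)$, and their sum is $2(\nu_1-\nu_L)$;
\item[(c)] $J_L\subset\tau(\sigma_L)$, since translation commutes with cohomological induction \cite[Chapter VII]{KV}.
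\end{enumerate}

\item[(R3)] The set $\tau(\cD)$ consists of the compact simple roots.
If $\alpha$ is a non-compact simple root and $G$ is simply connected, every constituent of $\phi_\alpha\psi_\alpha\cD$ other than $\cD$ has a Langlands parameter whose Cartan subalgebra has split part $\R\alpha$.
Conversely, consider a standard module of a real Levi subgroup for which this split part is $\R\alpha$ modulo the center, with $\alpha$ simple.
Then all its constituents other than the Langlands quotient are square-integrable modulo the center.
These statements are the content of Schmid's identities \cite[\S\S8.4--8.5]{Vog}.
They reduce to $\mathfrak{sl}_2(\R)$ by cohomological induction from the subgroup with roots $\pm\alpha$.
\end{description}

\begin{lem}\label{lem:unitary}
Let $L$ be unitary and $L'\supset L$.
\begin{enumerate}
\item If $Q$ is a dominant parabolic subgroup of $L'$ with Levi subgroup $L$, then $\sigma_{L'}$ is the unique irreducible quotient of $\Ind_Q^{L'}\sigma_L$ and the unique irreducible submodule of $\Ind_{\overline Q}^{L'}\sigma_L$.
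It has multiplicity one in both.
\item If $L'$ is also unitary, the inversions in $\Delta_{L'}\setminus\Delta_L$ are the roots in $\Delta^+(J_{L'})\setminus\Delta_L$, and their sum is $2(\nu_L-\nu_{L'})$.
\item We have $\Sigma\cap\Delta_L=J_L\setminus\Delta_M$.
\item If $\alpha\in\Sigma\setminus\Delta_L$, then $\la\alpha,\nu_L\ra>0$.
Hence $\alpha$ is a root in $N_Q$ for every dominant $Q\in\cP(L)$.
\end{enumerate}
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{eq:inv}
\la\gamma,\nu_L\ra>0\qquad\text{for every inversion }\gamma\notin\Delta_L.
\end{equation}
By (R2)(b), the roots in $\Delta^+(J_L)$ are non-negative on $\nu_1$, and the strictly positive ones are the inversions in $\Delta_L$.
Changing the signs of the latter gives another positive system $w\Delta^+(J_L)$, with $w$ in the Weyl group of $J_L$.
By (R2)(a) and (b), $w\Lambda=\Lambda-2(\nu_1-\nu_L)$.
Since $J_L$ consists of simple roots, $w$ permutes $\Delta^+\setminus\Delta^+(J_L)$.
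Hence $\Lambda'=(\Lambda+w\Lambda)/2=\Lambda-\nu_1+\nu_L$ is positive on both $\gamma$ and $-\theta\gamma$.
As $\Lambda'-\theta\Lambda'=2\nu_L$, we obtain \eqref{eq:inv}.

(1) The module $\Ind_Q^{L'}\sigma_L$ is a quotient of $\Ind_{P_1N_Q}^{L'}\delta$.
By \eqref{eq:inv}, the unipotent radical of $P_1N_Q$ contains all inversions in $\Delta_{L'}$.
So does that of a dominant real parabolic subgroup of $L'$ with Levi subgroup $M_1$.
A minimal gallery between the two crosses no wall of an inversion.
By (R1) and induction in stages, the induced module does not change along this gallery.
Thus $\Ind_{P_1N_Q}^{L'}\delta$ is isomorphic to the standard module.
The same argument applies to the opposite parabolic subgroups.

(2) This follows from (R2)(b), since imaginary roots lie in $\Delta_M$.

(3) and (4) A root in $J_L\setminus\Delta_M$ is an inversion, so it lies in $\Sigma$ by \eqref{eq:inv} for $M$.
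By (2), $\nu-\nu_L$ is a non-negative combination of $J_L$.
Distinct simple roots have non-positive inner product.
So for $\alpha\in\Sigma\setminus J_L$ we get $\la\alpha,\nu_L\ra\geq\la\alpha,\nu\ra>0$, and in particular $\alpha\notin\Delta_L$.
\end{proof}

\section{Extensions of discrete series and parabolically induced representations}

\subsection{Vanishing of extensions}

\begin{lem}\label{lem:ext}
Let $Y$ be a module of $G$ with generalized infinitesimal character $\Lambda$.
Suppose that $\tau(Y)$ contains a non-compact root $\alpha$ and a root $\alpha'\neq\alpha$ which is either non-compact or not orthogonal to $\alpha$.
Then $\Ext^1(\cD,Y)=0$.
\end{lem}

\begin{proof}
We may take $G$ simply connected.
Since $\Ext^1(\cD,\cdot)$ commutes with directed unions, we may also take $Y$ irreducible.
Suppose that $0\to Y\to X\to\cD\to0$ does not split.
We have $\psi_\alpha X=\psi_\alpha\cD\neq0$.
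The image of the adjunction map $\phi_\alpha\psi_\alpha\cD\to X$ therefore surjects onto $\cD$, and so it equals $X$.
Thus $Y$ is a constituent of $\phi_\alpha\psi_\alpha\cD$.
By (R3), the split part in its Langlands parameter is $\R\alpha$.

If $\alpha'$ is non-compact, this split part is also $\R\alpha'$, which is impossible.
Otherwise $\la\alpha,\alpha'\ra<0$.
Now $Y$ embeds in a module induced from the real parabolic subgroup whose unipotent radical consists of the roots that are negative on $\alpha$.
This radical contains $\alpha'$, contrary to Lemma \ref{lem:tau}(2).
\end{proof}

\subsection{Intertwining operators in corank one}

Let $L\subset L'$ be unitary, with $L$ maximal in $L'$, and suppose that $\beta=2(\nu_L-\nu_{L'})$ is a simple root.
Let $Q^\pm$ be the parabolic subgroup of $L'$ with Levi subgroup $L$ that has $\pm\beta$ in its unipotent radical.
Put
\[
I_z^\pm=\Ind_{Q^\pm}^{L'}(\sigma_L\otimes e^{z\beta}),\qquad I^\pm=I_0^\pm .
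\]

\begin{lem}\label{lem:AB}
There are meromorphic scalar multiples $A(z)\colon I_z^+\to I_z^-$ and $B(z)\colon I_z^-\to I_z^+$ of the standard intertwining operators which are holomorphic at $0$ and satisfy $A(z)B(z)=z$ and $B(z)A(z)=z$.
Moreover,
\[
\ker B(0)=\im A(0)\cong\sigma_{L'},\qquad \ker A(0)=\im B(0)\neq0 .
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:unitary}(2), $\beta$ is the only inversion in $\Delta_{L'}\setminus\Delta_L$.
The product of the two standard operators is a scalar.
For the first assertion it is thus enough to normalize $A(z)$ so that $A(z)$ and $zA(z)^{-1}$ are holomorphic.
By functoriality we may replace $\sigma_L$ by $\Ind_{P_1}^L\delta$.
The standard operator is then a product of operators induced from the real Levi subgroups $H\subset L'$, $H\not\subset L$, in which $M_1$ is maximal.

If $\beta$ is not a root of $H$, the two induced modules of $H$ are irreducible at $z=0$ by (R1).
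The leading coefficient of the operator is then invertible.
So this factor is a scalar times a holomorphic family of isomorphisms.

Let $H$ be the remaining group, and let $A_H(z)$ be its standard operator.
It is holomorphic at $0$, and its image there is the Langlands quotient.
Let $\cF$ be the module of germs at $0$ of holomorphic sections of its source, and let $\cF_j$ consist of the germs whose image is divisible by $z^j$.
We must show that $\cF_2\subset z\cF$.
The module $X=\cF_2/z^2\cF$ contains $z\cF_1/z^2\cF\cong\ker A_H(0)$, and the quotient embeds in $\ker A_H(0)$.
By (R3), all constituents of $X$ are square-integrable on the derived group of $H$.
The exponents of $X$ are among those of its constituents.
Hence $X$ has square-integrable matrix coefficients on that group, and so it is semisimple over it.
But the Casimir element acts on $X$ by a constant plus $2\la\Lambda,\beta\ra z$.
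Therefore $zX=0$, as required.

The relations $AB=z$ and $BA=z$ give $\ker B(0)=\im A(0)$ and $\ker A(0)=\im B(0)$.
By Lemma \ref{lem:unitary}(1), $\sigma_{L'}$ embeds in $I^-$.
It does not embed in $I^+$, by Lemma \ref{lem:tau}(2), because $\beta\in J_{L'}\subset\tau(\sigma_{L'})$.
So neither $A(0)$ nor $B(0)$ is invertible, and hence neither is zero.
Finally, Lemma \ref{lem:unitary}(1) shows that any non-zero map $I^+\to I^-$ has image $\sigma_{L'}$.
\end{proof}

\section{Automorphic forms}

\subsection{Automorphic forms on $G(\A)$}

Let $\cA^L$ be the space of automorphic forms on $L(\Q)\bs L(\A)$ with cuspidal support $(M,\pi)$ \cite[Chapter III]{MW}.
It has generalized infinitesimal character $\Lambda$, and
\[
\cL_{\cD,(M,\pi)}=\Hom(\cD,\cA^G)\otimes\cD .
\]
Let $\Pi_L\subset\cA^L$ consist of the forms on which $A_L^\infty$ acts by $e^{\nu_L}$ and which are square-integrable on $L(\Q)\bs L(\A)^1$.
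It is a semisimple representation.
We call $L$ \emph{discrete} if $\Pi_L\neq0$.
Multiplication by polynomials gives a subspace $\widehat\Pi_L=\C[\fa_L]\otimes\Pi_L$ of $\cA^L$.
For $Q\in\cP(L)$ put
\[
I_Q=\Ind_{Q(\A)}^{G(\A)}\Pi_L,\qquad \widehat I_Q=\Ind_{Q(\A)}^{G(\A)}\widehat\Pi_L .
\]
Let $c_Q\colon\cA^G\to\Ind_{Q(\A)}^{G(\A)}\cA^L$ be the constant term followed by the projection on the cuspidal support $(M,\pi)$ of $L$.
This is the map meant in the introduction.
These maps are transitive.

All definitions and facts in this subsection and the next apply equally when $G$ is replaced by a Levi subgroup containing $M$.

\begin{description}
\item[(E1)] A form $\varphi\in\cA^G$ is determined by the $c_P\varphi$ with $P\in\cP(M)$.
It lies in $\widehat\Pi_G$ if and only if, for every such $P$ with $c_P\varphi\neq0$, the vector $\nu_G-\nu$ is a combination of all the simple roots of $(P,\fa_M)$ with strictly positive coefficients \cite[I.3.7, I.4.11]{MW}.

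\item[(E2)] If the center $\mathcal Z(\g)$ of the enveloping algebra acts by scalars on an element of $\Ind_Q^G\cA^L$, then $\mathcal Z(\fl)$ acts by scalars on its values.
Indeed, $\mathcal Z(\g)$ acts through the Harish-Chandra map $\mathcal Z(\g)\to\mathcal Z(\fl)$, which is unramified at the regular point $\Lambda$.
In particular, $\Hom(\cD,\widehat I_Q)=\Hom(\cD,I_Q)$.
\end{description}

\subsection{Eisenstein series}

For $f\in I_Q$ and $\zeta\in\fa_{L,\C}$, let $f_\zeta$ be the standard section with $f_0=f$, and let $E_Q(f,\zeta)$ be its Eisenstein series.
Let $M_{Q'|Q}(\zeta)$, for $Q'\in\cP(L)$, be the intertwining operators.
We use the following facts from \cite{MW} and \cite{BL}.

\begin{description}
\item[(E3)] These functions are meromorphic, with singularities along root hyperplanes, and $E_Q(f,\zeta)=E_{Q'}(M_{Q'|Q}(\zeta)f,\zeta)$.
The operators factor along minimal galleries into operators of corank one.
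The Eisenstein series is holomorphic on the unitary axis, which contains $\zeta=0$ when $\nu_L=\nu_G$.

\item[(E4)] Let $R\supset Q'$ have Levi subgroup $L'$, and let $E^{L'}$ denote Eisenstein series on $L'$.
After clearing denominators, the Taylor coefficients at $0$ satisfy
\[
c_RE_Q(f,\zeta)=E^{L'}_{Q'\cap L'}(M_{Q'|Q}(\zeta)f,\zeta).
\]
Indeed, by regularity of $\Lambda$, the stabilizer of $(M,\pi)$ in $G(\Q)$ is $M(\Q)$.
So the other terms of the constant term formula belong to other cuspidal supports of $L'$.
\end{description}

Let $\cA_L\subset\cA^G$ be the span of the Taylor coefficients at $0$ of the functions $q(\zeta)E_Q(f,\zeta)$, where $f\in I_Q$ and $q\neq0$ clears the singularities near $0$.
Multiplying a vector-valued power series by a non-zero scalar series does not change the span of its coefficients.
Hence $\cA_L$ depends neither on $q$ nor, by (E3), on $Q$.
For the same reason, one may allow $f$ to vary meromorphically in a finite-dimensional space.
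For a fixed finite component, one $q$ serves for all archimedean vectors, by finite generation.
Therefore every irreducible $(\g,K)$-subquotient of $\cA_L$ is a subquotient of $I_Q$.

\begin{description}
\item[(E5)] We have $\cA^G=\cA_M$ (\cite[Theorem 14 and its Corollary 1]{Fra}, \cite[Theorem 1.4]{FS}).
\end{description}

A set $\cU$ of discrete Levi subgroups is \emph{closed} if it contains every discrete Levi subgroup that contains one of its members.
Put $\cA_\cU=\sum_{L\in\cU}\cA_L$.

\begin{prop}\label{prop:filtration}
Let $L$ be discrete and let $Q\in\cP(L)$ be dominant.
\begin{enumerate}
\item We have $\Pi_L\cong\sigma_L\otimes\Pi_{L,\fin}$ for a representation $\Pi_{L,\fin}$ of $L(\A_\fin)$.
In particular $L$ is unitary.
Moreover $L=M[\Sigma\cap\Delta_L]$.
\item If $L$ is maximal in $L'$, the series $E^{L'}_{Q\cap L'}(f,\zeta)$, with $\zeta\perp\fa_{L'}$, has at most a simple pole at $0$.
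Its residue lies in $\Pi_{L'}$.
\item If $L$ is a minimal member of a closed set $\cU$, there is an exact sequence
\[
0\longrightarrow\cA_{\cU\setminus\{L\}}\longrightarrow\cA_\cU\xrightarrow{\ c_Q\ }\widehat I_Q\longrightarrow0 .
\]
\end{enumerate}
\end{prop}

\begin{proof}
We prove this with $G$ replaced by any Levi subgroup $H\supset M$, by induction on $\dim H$.
The case $H=M$ is clear.
Let $H\neq M$.
Then (1) is known for $L\neq H$, and (2) is known for $L'\neq H$.
All subgroups below lie in $H$.

\emph{Step 1. Let $L'\neq H$ be discrete and $Q'\in\cP(L')$ dominant.
Then $c_{Q'}\cA_L=0$ for every discrete $L\not\subset L'$.}

For $L=H$ we have $\cA_H=\widehat\Pi_H$.
If $c_{Q'}\widehat\Pi_H\neq0$, then by (E1) the vector $\nu_{L'}-\nu_H$ is a strictly negative combination of the simple roots of $Q'$, contrary to dominance.
Let $L\neq H$.
By (1), there is $\alpha\in\Sigma\cap\Delta_L$ outside $\Delta_{L'}$.
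By Lemma \ref{lem:unitary}(3), (R2)(c) and Lemma \ref{lem:tau}(1), we have $\alpha\in\tau(\cA_L)$.
By Lemma \ref{lem:unitary}(4), $\alpha$ is a root in $N_{Q'}$.
Now Lemma \ref{lem:tau}(2) gives the claim.

\emph{Step 2. If a subspace $W\subset\cA^H$ is not contained in $\widehat\Pi_H$, then $c_{Q'}W\neq0$ for some dominant $Q'\neq H$ with discrete Levi subgroup.}

For $P\in\cP(M)$, let $x_P$ be the point of the closed chamber of $P$ nearest to $\nu$.
Then $x_P-\nu=\sum t_\gamma\gamma$, summed over the simple roots of $(P,\fa_M)$, with $t_\gamma\geq0$ and $t_\gamma\la x_P,\gamma\ra=0$.
Let $Q_P\supset P$ be the parabolic subgroup whose Levi subgroup $L_P$ corresponds to the $\gamma$ with $t_\gamma>0$.
Then $x_P=\nu_{L_P}$, and $Q_P$ is dominant.

Among the $P$ with $c_PW\neq0$, minimize first $|x_P-\nu|$ and then $\dim Q_P$.
Let $Q'$ and $L'$ be the resulting $Q_P$ and $L_P$.
Suppose that $P'\subset Q'$ and $c_{P'}W\neq0$.
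The closed chamber of $P'$ contains $\nu_{L'}$, so $x_{P'}=\nu_{L'}$ by the first minimality.
Hence $Q_{P'}\subset Q'$, and equality holds by the second.
By (E1) for $L'$, we get $0\neq c_{Q'}W\subset\widehat I_{Q'}$.
So $L'$ is discrete, and $Q'\neq H$.

\emph{Step 3. Proof of (2) for $L'=H$.}

If $\nu_L=\nu_H$, there is no pole by (E3).
Otherwise $Q$ is the only dominant member of $\cP(L)$.
Write $E_Q(f,z(\nu_L-\nu_H))=\sum_je_j(f)z^j$, and let $W$ be the span of all $e_j(f)$ with $j<0$.
Then $W\subset\cA_L$, and $c_QW=0$ by (E4).
Since $L$ is maximal, Steps 1 and 2 give $W\subset\widehat\Pi_H$.
As $A_H^\infty$ acts on $W$ by a character, $W\subset\Pi_H$.

The Casimir element $\Omega$ acts on the semisimple module $\Pi_H$ by a scalar $\omega$.
If $e_{-k}(f)$ is the leading coefficient, then
\[
(\Omega-\omega)e_{-k+1}(f)=2|\nu_L-\nu_H|^2e_{-k}(f).
\]
This rules out $k\geq2$.

Let $\Pi_H'\subset\Pi_H$ be the span of these residues, for all discrete maximal $L$.
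Until we have shown that $\Pi_H'=\Pi_H$, we replace $\cA_H$ by $\C[\fa_H]\otimes\Pi_H'$.

\emph{Step 4. For $L\neq H$, we have $c_Q\cA_L=\widehat I_Q$, and the kernel of $c_Q$ on $\cA_L$ lies in $\sum_{L'\supsetneq L}\cA_{L'}$.}

The root hyperplanes through $0$ are the spaces $\fa_{L',\C}$ with $L$ maximal in $L'$.
Let $z_{L'}$ be a linear form defining such a hyperplane.
Choose $R\in\cP(L')$, and put $Q'=(Q\cap L')N_R$.
By its factorization, $M_{Q'|Q}$ is not singular along $\fa_{L',\C}$.
By (E3) and summation in stages, $E_Q(f,\zeta)$ is the Eisenstein series from $R$ of $E^{L'}_{Q\cap L'}(M_{Q'|Q}(\zeta)f,\zeta)$.
After multiplication by $z_{L'}$, the inner series is holomorphic at generic points of $\fa_{L',\C}$, by (2).
The outer series converges near those points that lie deep in the chamber of $R$.
Hence $z_{L'}E_Q(f,\zeta)$ is not singular along $\fa_{L',\C}$.
Its restriction to this hyperplane is $E_R(g(\zeta),\zeta)$, where $g(\zeta)$ is a meromorphic section induced from the residues in (2).

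Put $q=\prod_{L'}z_{L'}$.
Then $qE_Q(f,\zeta)$ is holomorphic near $0$ for all $f$.
Let $\cS$ be the space of finite combinations of derivatives at $0\in\fa_{L,\C}$, that is, the graded dual of the polynomial ring.
The map $u\otimes f\mapsto u(f_\zeta)$ identifies $\cS\otimes I_Q$ with $\widehat I_Q$.
The map
\begin{equation}\label{eq:Phi}
\Phi\colon\cS\otimes I_Q\longrightarrow\cA_L,\qquad u\otimes f\longmapsto u\bigl(qE_Q(f,\zeta)\bigr)
\end{equation}
is surjective, and $c_Q\Phi(u\otimes f)=(qu)\otimes f$ by (E4).
Multiplication by $q$ is surjective on $\cS$.
Since $(q)=\bigcap(z_{L'})$, its kernel is the sum of the kernels of the $z_{L'}$.
If $z_{L'}u=0$, then $u$ factors through restriction to $\fa_{L',\C}$, and so $\Phi(u\otimes f)\in\cA_{L'}$.
This proves the claim.

\emph{Step 5.}
Steps 1 and 4 give (3) for $L\neq H$.
Let $\varphi\in\Pi_H$.
By (E5) it lies in $\cA_\cU$, where $\cU$ is the set of all discrete Levi subgroups.
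By Step 1 it is killed by $c_Q$ for every dominant $Q\neq H$ with discrete Levi subgroup.
Removing minimal members of $\cU$ one at a time, we find $\varphi\in\Pi'_H$.
So $\Pi_H'=\Pi_H$, and (3) holds as stated.

Finally, suppose that $H$ is discrete.
As a module of $H(\R)$, $\Pi_H=\Pi'_H$ is a semisimple quotient of a sum of modules $\Ind_Q^H\sigma_L$ with $L$ unitary and $Q$ dominant.
By Lemma \ref{lem:unitary}(1) it is $\sigma_H$-isotypic.
Some discrete maximal $L$ gives a pole, so $\nu_L\neq\nu_H$.
By Lemma \ref{lem:unitary}(2) and (3), $\Sigma\cap\Delta_H\not\subset\Delta_L$.
Since $L=M[\Sigma\cap\Delta_L]$ is maximal in $H$, we obtain $H=M[\Sigma\cap\Delta_H]$.
\end{proof}

\subsection{Main theorem}

Let $\Sigma_c$ be the set of compact roots in $\Sigma$.
From now on we put
\[
L=M[\Sigma_c]
\]
and fix a dominant $Q\in\cP(L)$.
Suppose that $L$ is discrete.
For $Q'\in\cP(L)$ set
\[
\cH_{Q'}=\Hom\bigl(\cD,\Ind_{Q'(\R)}^{G(\R)}\sigma_L\bigr),\qquad
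\cI_{Q'}=\Ind_{Q'(\A_\fin)}^{G(\A_\fin)}\Pi_{L,\fin},
\]
so that $\Hom(\cD,I_{Q'})=\cH_{Q'}\otimes\cI_{Q'}$.

For a root $\beta\in\Delta\cap\fa_L$, let $L_\beta$ be the centralizer of $\fa_L\cap\beta^\perp$.
If $\la\Lambda,\beta^\vee\ra=1$, then $\beta$ is simple and equals $2(\nu_L-\nu_{L_\beta})$.
It lies in $\Sigma\setminus\Delta_L$, so it is non-compact.
We call such a root \emph{critical} if $L_\beta$ is discrete.

For a critical root $\beta$, choose a dominant $R_\beta\in\cP(L_\beta)$.
Apply Lemma \ref{lem:AB} to $L\subset L_\beta$, and put $Q_\beta^\pm=Q^\pm N_{R_\beta}\in\cP(L)$.
The operator $B(0)$ induces a map
\[
B_\beta\colon\cH_{Q_\beta^-}\longrightarrow\cH_{Q_\beta^+}.
\]
It is injective, because $\beta$ lies in $\tau(\Ind_{R_\beta}^G\ker B(0))$ but not in $\tau(\cD)$.
By Proposition \ref{prop:filtration} and Lemma \ref{lem:unitary}(1), the residue of $E^{L_\beta}_{Q^+}(\cdot,z\beta)$ at $z=0$ has the form
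\[
A(0)\otimes r,\qquad r\colon\Ind_{Q^+(\A_\fin)}^{L_\beta(\A_\fin)}\Pi_{L,\fin}\longrightarrow\Pi_{L_\beta,\fin}.
\]
Let $r_\beta$ be the map on $\cI_{Q_\beta^+}$ induced by $r$.
It is zero if the series has no pole.

\begin{thm}\label{thm:main}
If $L$ is not discrete, then $\cL_{\cD,(M,\pi)}=0$.
Suppose that $L$ is discrete.
Then $M_{Q_\beta^+|Q}(\zeta)$ is holomorphic at $0$ for every critical root $\beta$, and $c_Q$ induces an isomorphism
\[
\cL_{\cD,(M,\pi)}\cong V\otimes\cD ,
\]
where $V$ is the space of all $F\in\cH_Q\otimes\cI_Q$ such that
\begin{equation}\label{eq:condition}
M_{Q_\beta^+|Q}(0)F\ \in\ \bigl(B_\beta\cH_{Q_\beta^-}\otimes\cI_{Q_\beta^+}\bigr)+\bigl(\cH_{Q_\beta^+}\otimes\ker r_\beta\bigr)
\end{equation}
for every critical root $\beta$.
\end{thm}

\begin{proof}
\emph{Step 1. Only $L$ contributes.}
Let $L'$ be discrete, let $Q'\in\cP(L')$ be dominant, and suppose that $\cD$ embeds in $\widehat I_{Q'}$.
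By Lemma \ref{lem:tau}(1), $\Sigma\cap\Delta_{L'}\subset J_{L'}\subset\tau(\cD)$.
By Lemmas \ref{lem:unitary}(4) and \ref{lem:tau}(2), $\Sigma\setminus\Delta_{L'}$ is disjoint from $\tau(\cD)$.
So $\Sigma\cap\Delta_{L'}=\Sigma_c$, and $L'=L$ by Proposition \ref{prop:filtration}(1).

By (E5) and Proposition \ref{prop:filtration}(3), $\cA^G$ has a finite filtration whose quotients are the $\widehat I_{Q'}$, one for each discrete $L'$.
This proves the first assertion.
Let $L$ be discrete.
Let $\cU_0$ be the set of discrete $L'\supset L$, and put $\cU_1=\cU_0\setminus\{L\}$.
The filtration can be chosen to pass through $\cA_{\cU_0}$ and $\cA_{\cU_1}$.
Hence $\Hom(\cD,\cA^G)=\Hom(\cD,\cA_{\cU_0})$ and $\Hom(\cD,\cA_{\cU_1})=0$.
With (E2), we obtain an exact sequence
\begin{equation}\label{eq:les}
0\longrightarrow\Hom(\cD,\cA^G)\xrightarrow{\ c_Q\ }\cH_Q\otimes\cI_Q\xrightarrow{\ \partial\ }\Ext^1(\cD,\cA_{\cU_1}).
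\end{equation}

\emph{Step 2. Only critical roots obstruct.}
Let $L'\in\cU_1$, let $Q'\in\cP(L')$ be dominant, and suppose that $\Ext^1(\cD,\widehat I_{Q'})\neq0$.
The set $J_{L'}\setminus\Delta_L$ equals $(\Sigma\cap\Delta_{L'})\setminus\Delta_L$.
It is non-empty by Proposition \ref{prop:filtration}(1), and it consists of non-compact roots by the definition of $L$.
Since $J_{L'}\subset\tau(\widehat I_{Q'})$, Lemma \ref{lem:ext} shows that it is a single root $\beta$, orthogonal to the rest of $J_{L'}$.
Then $\Delta^+(J_{L'})\setminus\Delta_L=\{\beta\}$, so $\beta=2(\nu_L-\nu_{L'})\in\fa_L$ by Lemma \ref{lem:unitary}(2).
Also $L'=M[\Sigma\cap\Delta_{L'}]=L_\beta$.
Thus $\beta$ is critical.

Let $\cU_2$ be obtained from $\cU_1$ by removing the groups $L_\beta$ with $\beta$ critical.
They are minimal members of $\cU_1$.
We have just shown that $\Ext^1(\cD,\cA_{\cU_2})=0$.
By Proposition \ref{prop:filtration}(3), the maps $c_{R_\beta}$ identify $\cA_{\cU_1}/\cA_{\cU_2}$ with $\bigoplus_\beta\widehat I_{R_\beta}$.
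Hence $\partial F=0$ if and only if its image $\partial_\beta F\in\Ext^1(\cD,\widehat I_{R_\beta})$ vanishes for every critical $\beta$.

\emph{Step 3. Reduction to $L_\beta$.}
Fix a critical root $\beta$, and write $L'=L_\beta$ and $R=R_\beta$.
We have $Q\cap L'=Q^+$.
By Lemma \ref{lem:unitary}(4) for $L$ and for $L'$, the set $\Sigma\setminus\Delta_L$ lies in the unipotent radicals of both $Q$ and $Q_\beta^+$.

Factor $M_{Q_\beta^+|Q}$ along a minimal gallery.
Each factor is induced from a constant term of a series $E^{L''}_{Q\cap L''}$, where $L$ is maximal in $L''$ and $Q_\beta^+\cap L''$ is opposite to $Q\cap L''$.
Then $\Delta_{L''}$ contains no root of $\Sigma\setminus\Delta_L$.
By Proposition \ref{prop:filtration}(1), $L''$ is not discrete.
By part (2) of that proposition, the factor is holomorphic at $0$.
So $M_{Q_\beta^+|Q}$ is holomorphic at $0$.

Let $\cB\subset\cA^{L'}$ be the space $\cA_{\{L,L'\}}$ formed for the group $L'$.
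By Proposition \ref{prop:filtration}(3) and (E4), there is a commutative diagram with exact rows
\[
\begin{array}{ccccccccc}
0&\to&\cA_{\cU_1}&\to&\cA_{\cU_0}&\to&\widehat I_Q&\to&0\\[2pt]
&&\big\downarrow{\scriptstyle c_R}&&\big\downarrow{\scriptstyle c_R}&&\big\downarrow&&\\[2pt]
0&\to&\widehat I_R&\to&\Ind_R^G\cB&\to&\widehat I_{Q_\beta^+}&\to&0 .
\end{array}
\]
On $I_Q$ the right vertical map is $M_{Q_\beta^+|Q}(0)$.
To see this, apply (E4) to the form $\Phi(u\otimes f)$ of \eqref{eq:Phi}, with $u$ chosen so that $qu$ is evaluation at $0$.
Thus $\partial_\beta F=0$ if and only if $M_{Q_\beta^+|Q}(0)F$ lifts to a map $\cD\to\Ind_R^G\cB$.
By (E2), such a lift takes values in $\Ind_R^G\cE$, where $\cE\subset\cB$ is the subspace on which $\mathcal Z(\fl')$ acts by scalars.

\emph{Step 4. The structure of $\cE$.}
Let $c$ be the map $c_{Q^+}$ for $L'$.
Its kernel on $\cE$ is $\Pi_{L'}=\sigma_{L'}\otimes\Pi_{L',\fin}$.
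We identify $\sigma_{L'}$ with $\im A(0)\subset I^-$, and write
\[
E(f,z)=E^{L'}_{Q^+}(f,z\beta)=z^{-1}\Res f+e_0(f)+\cdots,\qquad\Res=A(0)\otimes r .
\]
Let $\varphi\in\cE$ and $f=c\varphi$.
By (E2), $f$ has no polynomial part.
We have $\varphi-e_0(f)\in\Pi_{L'}$, and so
\[
0=(\Omega-\omega)e_0(f)=2\la\Lambda,\beta\ra\Res f,
\]
where $\Omega$ is the Casimir element of $L'$ and $\omega$ is its eigenvalue on $\cE$.
Thus $c\,\cE\subset\ker\Res$.

Choose a complement $C$ of $\ker r$ in the source of $r$, and a complement $C'$ of $\im r$ in $\Pi_{L',\fin}$, both stable under $K_\fin\cap L'(\A_\fin)$.
Define
\begin{align*}
e_+&\colon I^+\otimes\ker r\to\cE,& e_+(f)&=E(f,z)|_{z=0},\\
e_-&\colon I^-\otimes C\to\cE,& e_-(g)&=E(B(z)g,z)|_{z=0}.
\end{align*}
Both families are holomorphic at $0$, the second because $A(0)B(0)=0$.
Hence $e_\pm$ are maps of $L'(\R)$-modules.
They satisfy $ce_+=1$ and $ce_-=B(0)\otimes1$.
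By Lemma \ref{lem:AB}, the images of $ce_+$ and $ce_-$ are complementary subspaces of $\ker\Res$, and the kernel of $ce_-$ is $\sigma_{L'}\otimes C$.

For a holomorphic section $g(z)$, the value of $E(B(z)g(z),z)$ at $0$ depends only on $g(0)$.
Take $g(z)=A(z)v\otimes x$ with $v\in I^+$ and $x\in C$.
Since $B(z)A(z)=z$, we get
\[
e_-(A(0)v\otimes x)=\Res(v\otimes x)=A(0)v\otimes r(x).
\]
So $e_-$ maps $\sigma_{L'}\otimes C$ isomorphically onto $\sigma_{L'}\otimes\im r$.
It follows that
\[
\cE\cong(I^+\otimes\ker r)\oplus(I^-\otimes C)\oplus(\sigma_{L'}\otimes C'),
\]
and that $c$ is given on the three summands by $1$, $B(0)\otimes1$ and $0$.

This decomposition respects $L'(\R)$ and $K_\fin\cap L'(\A_\fin)$, so it can be induced to $G$.
Applying $\Hom(\cD,\cdot)$, we see that the image of $\Hom(\cD,\Ind_R^G\cE)$ in $\cH_{Q_\beta^+}\otimes\cI_{Q_\beta^+}$ is the right-hand side of \eqref{eq:condition}.
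With \eqref{eq:les} and Steps 2 and 3, this proves the theorem.
\end{proof}

Critical roots are non-compact and simple, so we obtain the following.

\begin{cor}
Suppose that $\la\Lambda,\alpha^\vee\ra\geq2$ for every non-compact simple root $\alpha$.
If $L$ is discrete, then $\cL_{\cD,(M,\pi)}\cong\cH_Q\otimes\cI_Q\otimes\cD$.
\end{cor}

Recall that $\cD$ is large if and only if no simple root is compact.

\begin{cor}\label{cor:large}
Suppose that $\cD$ is large.
Then $L=M$, and $\dim\cH_{Q'}\leq1$ for all $Q'\in\cP(M)$.
The condition attached to a critical root $\beta$ is empty if $\cD$ embeds in $\Ind_{Q_\beta^-(\R)}^{G(\R)}\pi_\infty$.
Otherwise it reads $(1\otimes r_\beta)M_{Q_\beta^+|Q}(0)F=0$.
\end{cor}

\begin{proof}
The set $\Sigma_c$ is empty.
The module $\Ind_{Q'}^G\pi_\infty$ embeds in a principal series of the quasi-split group $G(\R)$.
By the uniqueness of Whittaker models \cite{Kos}, a large irreducible module occurs there at most once.
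So if $\cH_{Q_\beta^-}\neq0$, the injective map $B_\beta$ is bijective.
\end{proof}

\subsection{The case of $\Sp_4$}

\begin{proof}[Proof of Theorem \ref{thm:sp4}]
Conjugation by $\operatorname{diag}(1,1,-1,-1)$ interchanges the two large discrete series, and it interchanges $\cD_k^+$ and $\cD_k^-$.
So we treat only the parameter $(a,-b)$.
We may assume that the standard parabolic subgroup $P$ with Levi subgroup $M$ is dominant, and we take $Q=P$.
By multiplicity one for $\GL_2$ and for $\SL_2$ \cite{Ram}, we have $\Pi_M=\pi$.

We first determine when $\cH_P\neq0$.
An infinite-dimensional irreducible unitary representation of $\GL_2(\R)/\R_+^\times$ or $\SL_2(\R)$ with regular integral infinitesimal character is a discrete series representation.
So the infinitesimal character allows only the weights and exponents in the table.
By \cite[Lemmas 4.1 and 4.2, Theorem 5.9]{HN}, which rest on \cite{Mui} and \cite{Hir}, $\cD$ embeds in the modules induced from $P_S$ and $P_J$ exactly under the conditions of rows 1--4.

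For $\chi_1,\chi_2\in\{1,\sgn\}$ write $I(\chi_1,x;\chi_2,y)=\Ind_{P_0(\R)}^{G(\R)}(\chi_1|\cdot|^x\boxtimes\chi_2|\cdot|^y)$.
The representation $\cD_k$ embeds in the principal series of $\chi_1|\cdot|^{(k-1)/2}\boxtimes\chi_2|\cdot|^{(1-k)/2}$ whenever $\chi_1\chi_2=\sgn^k$.
So rows 1 and 2 give
\begin{equation}\label{eq:ps}
\cD\hookrightarrow I(\chi_1,a;\chi_2,\pm b)\qquad\text{if }\chi_1\chi_2=\sgn^{a+b+1}.
\end{equation}
The central character shows that this sign condition is necessary.
Thus $\cH_P\neq0$ exactly for the data in the table.
It remains to apply Corollary \ref{cor:large}.
The roots are $\pm e_1\pm e_2$ and $\pm2e_i$.

For $P_S$, the only possible critical root is $e_1+e_2$, and it requires the exponent $1/2$.
This is row 2 with $a=b+1$.
For $P_J$, it is $2e_1$, and it requires the exponent $1$.
This is row 4 with $b=1$.
In both cases $L_\beta=G$, and $\cH_{\overline P}=0$ by Lemma \ref{lem:unitary}(1).
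By Kim \cite{Kim}, the Eisenstein series has a pole in the first case if and only if $\omega_\xi=1$ and $L(1/2,\xi)\neq0$.
It has a pole in the second case if and only if $L(s,\mu\times\xi)$ has a pole at $s=1$.
In both cases the residues span the tensor product of the local Langlands quotients.
This settles rows 1--4.

For $P_0$ we have $\Lambda=ae_1+be_2$.
The possible critical roots are $2e_2$, when $b=1$, and $e_1-e_2$, when $a=b+1$.
In both cases $Q_\beta^+=P_0$.
For $\beta=2e_2$, the module induced from $Q_\beta^-$ is $I(\mu_{1,\infty},a;\mu_{2,\infty},-b)$.
It contains $\cD$ by \eqref{eq:ps}, so there is no condition.

For $\beta=e_1-e_2$, the Eisenstein series on $\GL_2$ has a pole if and only if $\mu_1=\mu_2$.
Its residue is then $\mu_1(\det)|\det|^{a-1/2}$.
Put $\chi=\mu_{1,\infty}$.
The module induced from $Q_\beta^-$ is $I(\chi,b;\chi,a)$.
If $\chi=\sgn^b=\sgn^{a+1}$, it contains $\Ind_{P_J}^G(\sgn^b|\cdot|^b\boxtimes\cD^+_{a+1})$, and hence $\cD$.
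If $\chi=\sgn^a$, the principal series of $\SL_2(\R)$ attached to $\chi|\cdot|^a$ is irreducible, so $I(\chi,b;\chi,a)\cong I(\chi,b;\chi,-a)$.
By Casselman's criterion, a discrete series representation embeds in $I(\chi_1,x;\chi_2,y)$ only if $x+y>0$.
Since $b-a<0$, $\cD$ does not embed.
So the condition is present exactly when $\chi=\sgn^a$, which settles row 5.
\end{proof}

Let $s_k$ be the dimension of the space of cusp forms of weight $k$ for $\SL_2(\Z)$.
Let $s_k^0$ be the number of normalized eigenforms in it whose central $L$-value vanishes.

\begin{cor}
Let $\cD$ be as in Theorem \ref{thm:sp4}, with $a+b$ odd, and let $m$ be the odd one of $a$ and $b$.
The multiplicity of $\cD$ in the $\prod_p\Sp_4(\Z_p)$-invariant part of $\bigoplus_{M\neq G}\cL_{\cD,(M,\pi)}$ is
\[
\begin{cases}
s_{a-b+1}+s_{a+b+1}+s_{m+1}+1&\text{if $a>b+1$},\\
s^0_{2a}+s_{m+1}+1&\text{if $a=b+1$ is odd},\\
s^0_{2a}+s_{m+1}&\text{if $a=b+1$ is even}.
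\end{cases}
\]
\end{cor}

\begin{proof}
Only unramified data contribute, so $\mu$, $\mu_1$ and $\mu_2$ are trivial.
Each such datum in the table has one spherical line.
In the exceptional cases, $r$ does not kill that line.
\end{proof}

\begin{rem}\label{rem:signs}
Row 5 allows two pairs of signs $(\mu_{1,\infty},\mu_{2,\infty})$, whereas Theorems 6.13 and 6.14 of the arXiv version of \cite{HN} retain one.
Both pairs occur already in the range of convergence.
There the Eisenstein series is an injective intertwining map on the whole induced representation, and $\cD$ embeds in both principal series by \eqref{eq:ps}, or by \cite[Corollary 5.14(3)]{HN}.
\end{rem}

\begin{rem}
A pole in corank one need not impose a condition.
In row 5 with $b=1$ and $\mu_2=1$, the Levi subgroup of $P_J$ carries the non-holomorphic Eisenstein series of weight two, and yet the root $2e_2$ imposes nothing.
This is the role of the first summand in \eqref{eq:condition}.

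For a general group, Theorem \ref{thm:main} expresses $\cL_\cD$ through the discrete spectra of Levi subgroups, the operators between them, and the local spaces $\cH_{Q'}$.
It does not compute these ingredients.
The regularity of $\Lambda$ is used throughout, so limits of discrete series are not covered.
\end{rem}

\end{document}
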